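\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\textit{\roman*.)},itemsep=1pt,topsep=3pt}

\newcommand{\textdef}[1]{\textbf{#1}}
\newcommand{\id}{\operatorname{\mathsf{id}}}
\newcommand{\ind}{\operatorname{\mathsf{ind}}}
\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pair}[1]{\mathsf{#1}}
\newcommand{\SP}[1]{\langle #1 \rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
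\numberwithin{equation}{section}

\title{Non-Trivial Fermionic Quantum Cellular Automata\\ in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    We show that there are quantum cellular automata in three
    dimensions which are not products of finite-depth circuits and
    shifts, even if arbitrary finite-dimensional fermionic ancillas,
    fermionic gates and Majorana shifts are allowed. The group of
    three-dimensional fermionic automata modulo circuits and shifts is
    not finitely generated. The examples are translation invariant
    Clifford automata attached to finite abelian groups of odd,
    non-square order. A circuit which reproduces one of them on a
    column of radius $R$ must have depth at least proportional to $R$.
    The proof rests on a statement valid in every dimension: the index
    of an automaton of small range is multiplicative under finite
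    coverings.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:Intro}

A quantum cellular automaton is an automorphism of the observable
algebra of a lattice system which enlarges supports by a bounded
distance \cite{schumacher.werner}. Finite-depth circuits and shifts
are the obvious examples, and one asks whether there are others once
auxiliary degrees of freedom, the ancillas, may be added. The answer
can depend on the kind of ancillas: a larger supply gives more
circuits, and so more ways for an automaton to become trivial.

For spin systems, Gross, Nesme, Vogts and Werner~\cite{gnvw}
classified the one-dimensional automata by a rational index, and
Freedman and Hastings~\cite{freedman.hastings} showed that nothing
beyond circuits and shifts occurs in two dimensions. In three
dimensions, Haah, Fidkowski and Hastings~\cite{hfh} constructed a
candidate for a non-trivial automaton from the three-fermion anyon
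theory. Haah~\cite{haah:clifford, haah:invertible} related Clifford
automata to Witt groups of finite fields and to invertible
subalgebras, and a general classification by Witt classes of anyon
theories has been conjectured, see also \cite{shirley}. Non-triviality
with respect to arbitrary circuits of spins was established only
recently, by Yang~\cite{yang} and by Kwan, Long and
Haah~\cite{klh:threefermion}.

For fermions the observable algebras are $\Z_2$-graded. Fidkowski, Po,
Potter and Vishwanath~\cite{fppv} extended the index to this setting,
where the shift of a Majorana chain has index $\sqrt{2}$. Kwan, Long
and Haah~\cite{klh:fermionic} proved that all two-dimensional
fermionic automata are trivial. Dimension three is therefore the first
in which a non-trivial one could exist. This does not follow from the
statement for spins, since fermionic circuits and Majorana shifts are
new operations. Indeed, the three-fermion theory acquires a gapped
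boundary in the presence of physical fermions, so its automaton is
expected to become trivial. To our knowledge, the existence of a
non-trivial fermionic automaton in three dimensions has remained open.

We settle this question. To a finite abelian group $M$ of odd order
with a non-degenerate symmetric pairing we attach a translation
invariant Clifford automaton $\alpha_M$ on $\Z^3$, of the type
considered in \cite{haah:clifford, haah:invertible}. If $|M|$ is not a
square, we prove that $\alpha_M$ stays non-trivial after adding any
fermionic ancillas, with no bound on their local dimensions. The
smallest example has four qutrits per lattice point. The obstruction
is quantitative: an automaton which agrees with $\alpha_M$ on a column
of radius $R$ and is the identity far from that column has range at
least proportional to $R$.

The reason is that such an automaton could be lifted to the double
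covering branched along the axis of the column, and the indices of the
automaton and its lift would produce a square root of $|M|$ in $\Q
\cup \sqrt{2}\,\Q$. To prove this we show that \emph{unbranched}
coverings of degree $n$ raise the index to the $n$-th power. Several
ingredients have predecessors. Pulling back automata along local
homeomorphisms goes back to Hastings~\cite{hastings}, see also
\cite{freedman.hastings}. Our proof of multiplicativity imitates the
nilpotence of virtual bundles of rank zero in topological $K$-theory
\cite{atiyah}. The behaviour at the branch point is an analogue of
Kitaev's unpaired Majorana mode in a vortex \cite{kitaev}. For spin
systems, a relation between three-dimensional automata and the
one-dimensional index appears in \cite{toda} in the form of a Toda
bracket, see \cite{ji.yang} for the underlying spectrum. Our argument
uses no homotopy theory and no anyon theory. It also gives another
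proof of the existence of non-trivial automata for spins.

Section~\ref{sec:Prelim} fixes the notions of fermionic systems,
trivial automata and truncations, and recalls the index.
Section~\ref{sec:Coverings} contains the multiplicativity theorem and
its consequence for branched double coverings. In
Section~\ref{sec:Automata} we construct $\alpha_M$ together with a
companion on the branched covering. Section~\ref{sec:Nontrivial}
combines these results and draws the conclusions for circuit depth,
for the group of automata and for invertible subalgebras.

\section{Preliminary results}
\label{sec:Prelim}

The material of this section is standard, see \cite{gnvw, fppv, fhh}.
We include the short proofs because we allow both gradings and
unbounded local dimensions.

\subsection{Graded algebras and fermionic systems}
\label{subsec:Systems}

All algebras are unital, complex and $\Z_2$-graded, and subalgebras
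and homomorphisms respect the unit and the grading. Tensor products,
commutants, centers and ideals are taken in the graded sense. In
particular, homogeneous elements \textdef{commute} if $ab =
(-1)^{|a||b|}ba$.

A \textdef{factor} is a finite-dimensional central simple graded
algebra. By \cite{wall}, a factor is isomorphic to $\End(\C^{k|l})$ or
to the tensor product of a matrix algebra with the Clifford algebra on
one generator. Hence its dimension is a square or twice a square. If
$F$ is a factor, then $F \otimes F$ is of the first kind. We also use
the double commutant theorem: if a factor $F$ is a subalgebra of an
algebra $\cN$ and has commutant $F'$ there, then multiplication is an
isomorphism
\begin{equation}
    \label{eq:DoubleCommutant}
    F \otimes F' \cong \cN.
\end{equation}

We equip $\R^d$ with the maximum norm and write $B_r(x)$ for the
closed ball, which is a cube. A \textdef{system} on $\R^d$ is given by
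a set of \textdef{sites}. Each site $x$ has a position in $\R^d$ and
carries the algebra $\cA_x$ of operators on a non-zero
finite-dimensional graded Hilbert space. Several sites may have the
same position, but a bounded set contains only finitely many. We write
$\cA = \bigotimes_x \cA_x$ for the algebraic tensor product and
$\cA(Z)$ for the subalgebra generated by the sites in $Z$. A
homomorphism defined on $\cA$ is the same as a family of homomorphisms
defined on the $\cA_x$ with pairwise commuting images.
\begin{definition}
    \label{definition:Automaton}
    An automaton of range $r$ is a $^*$-automorphism $\gamma$ of $\cA$
    such that $\gamma^{\pm 1}(\cA_x) \subseteq \cA(B_r(x))$ for all
    sites $x$.
\end{definition}
Ranges add under composition. We say that $\gamma$ \textdef{fixes} $x$
if it is the identity on $\cA_x$. If $\gamma$ fixes all sites outside
$Z$, it restricts to an automaton of $\cA(Z)$, since $\cA(Z)$ is the
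commutant of those sites.

\subsection{Circuits, shifts and truncations}
\label{subsec:Trivial}

A \textdef{layer} is a tensor product of $^*$-automorphisms of
disjoint blocks of sites, where the blocks have bounded diameter. This
includes conjugation by disjoint even unitary gates. For a
\textdef{shift} one writes every $\cA_x$ as a finite tensor product of
$^*$-closed factors and permutes all these factors, by means of
$^*$-isomorphisms, over bounded distances. This includes Majorana
shifts.
\begin{definition}
    \label{definition:Trivial}
    An automaton $\gamma$ of $\cA$ is trivial if there is a system
    $\cF$ such that the automaton $\gamma \otimes \id$ of $\cA \otimes
    \cF$ is a finite product of layers and shifts.
\end{definition}
\begin{remark}
    \label{remark:Group}
    Trivial automata are closed under composition, inverses and tensor
    products. Moreover, $\gamma \otimes \gamma^{-1}$ is always
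    trivial. Indeed, it equals $(\gamma \otimes \id) S (\gamma \otimes
    \id)^{-1} S$, where $S$ exchanges the two copies of $\cA$. Write
    $S$ as the product of the exchanges in the unit cubes of a grid.
    Their conjugates by $\gamma \otimes \id$ commute and act on blocks
    of bounded diameter, so they can be sorted into finitely many
    layers. It follows, as in \cite{fhh}, that the relation `$\gamma
    \otimes \delta^{-1}$ is trivial' is an equivalence relation. Its
    classes form an abelian group $\mathcal{Q}^f_d$ under $\otimes$,
    and $[\gamma\delta] = [\gamma] + [\delta]$ for automata of the
    same system.
\end{remark}

From now on we split $\R^{m+1} = \R^m \times \R$ and denote the
\textdef{horizontal position} of a site $x$ by $\bar{x} \in \R^m$. The
last coordinate is its \textdef{height}. An automaton is
\textdef{columnar} if it fixes all sites whose horizontal position
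lies outside some bounded set. For $m = 2$ we put $o = (\frac12,
\frac12)$ and denote the distance from $\bar{x}$ to $o$ by $|x|$.
\begin{definition}
    \label{definition:Truncation}
    Let $\gamma$ be an automaton of a system $\cA$ on $\R^3$. An
    $R$-truncation of $\gamma$ is a columnar automaton of $\cA \otimes
    \cF$, for some system $\cF$, which agrees with $\gamma \otimes
    \id$ on all sites with $|x| \le R$.
\end{definition}
\begin{lemma}
    \label{lemma:Truncation}
    Let $\gamma$ be a product of $k$ layers and shifts on $\R^3$, each
    of range $w \ge 1$, where the blocks of the layers have diameter
    at most $w$. Then $\gamma$ has an $R$-truncation of range $kw$ for
    every $R$.
\end{lemma}
\begin{proof}
    Put $R' = R + kw$. It suffices to replace each of the $k$ automata
    by a columnar one of range $w$ which agrees with it on the
    original sites with $|x| \le R'$ and uses new sites only in the
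    region $|x| > R$. For a layer, keep the blocks which meet the
    region $|x| \le R'$.

    For a shift, let $\pi$ be its permutation and let $I$ be the set
    of factors at sites with $|x| \le R'$. The factors in $\pi(I)
    \setminus I$ and in $I \setminus \pi(I)$ lie in the region $R' - w
    < |x| \le R' + w$. For each such factor $F$ we add a ray of copies
    $F_1, F_2, \ldots$ at the same horizontal position. The ray goes
    upwards in unit steps if $F$ has non-negative height, and
    downwards otherwise. A bounded set then meets only finitely many
    of the new factors. We complete each $F_j$ to a site $F_j \otimes
    F_j$ by an idle second copy. Now use $\pi$ on $I$, use $F \to F_1
    \to F_2 \to \cdots$ for $F \in \pi(I) \setminus I$, use $\cdots
    \to F_2 \to F_1 \to F$ for $F \in I \setminus \pi(I)$, and fix all
    other factors. This is the required columnar shift.
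\end{proof}

\subsection{The index}
\label{subsec:Index}

Let $\Lambda = \Q_{>0} \cup \sqrt{2}\,\Q_{>0}$, a subgroup of the
positive reals. The following result is due to \cite{gnvw} in the
ungraded case and to \cite{fppv} in the graded case.
\begin{proposition}
    \label{proposition:Index}
    Every automaton $\gamma$ of a system on $\R$ has an index $\ind
    \gamma \in \Lambda$ with the following properties:
    \begin{enumerate}
    \item $\ind(\gamma\delta) = \ind\gamma \cdot \ind\delta$ and
        $\ind(\gamma \otimes \delta) = \ind\gamma \cdot \ind\delta$.
    \item If there is one site with algebra $M_k(\C)$ at every
        integer, the translation by $+1$ has index $k$.
    \end{enumerate}
\end{proposition}
\begin{proof}
    Write $\cA_{<a} = \cA((-\infty, a))$. Call a central simple
    subalgebra $\cN \subseteq \cA$ a \emph{half} if $\cA_{<a}
    \subseteq \cN \subseteq \cA_{<b}$ for some $a < b$. Applying
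    \eqref{eq:DoubleCommutant} to the factors $\cA([a', a))$ with $a'
    < a$ gives $\cN = \cA_{<a} \otimes \cN_a$, where $\cN_a = \cN \cap
    \cA([a,b))$. Since $\cN$ is central simple, $\cN_a$ is a factor.
    For two halves the number
    \[
    [\cN : \cN'] = (\dim \cN_a / \dim \cN'_a)^{1/2} \in \Lambda
    \]
    is the same for all sufficiently small $a$, and $[\cN : \cN'][\cN'
    : \cN''] = [\cN : \cN'']$. If $\cN' \subseteq \cN$, then $[\cN :
    \cN']^2$ is the dimension of the commutant of $\cN'$ in $\cN$.
    An automaton $\gamma$ maps halves to halves, and any two halves
    contain a common one. Hence $[\gamma\cN : \gamma\cN'] = [\cN :
    \cN']$ for all halves. It follows that $\ind\gamma = [\gamma\cN :
    \cN]$ does not depend on $\cN$ and is multiplicative under
    composition. The other assertions follow by taking $\cN =
    \cA_{<0}$.
\end{proof}

A columnar automaton on $\R^{m+1}$ restricts to the sites over any
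sufficiently large bounded subset of $\R^m$. Forgetting the horizontal
positions gives an automaton on $\R$. Its index does not depend on the
chosen subset, and we again denote it by $\ind\gamma$.

\section{The index on finite coverings}
\label{sec:Coverings}

We now compare the index of a columnar automaton with the index of its
lift to a covering of the horizontal space.

\subsection{Lifting automata}
\label{subsec:Lifting}

Let $\Omega \subseteq \R^m$ be open and let $E \to \Omega$ be a
covering of constant finite degree, not necessarily connected. A
system $\cA$ on $\R^{m+1}$ is \textdef{$\rho$-interior} if
$B_\rho(\bar{x}) \subseteq \Omega$ for all of its sites. The
\textdef{lifted system} $\cA_E$ has as sites the pairs $(x, e)$ with
$e \in E$ over $\bar{x}$. We give $(x,e)$ the same algebra and the
same position as $x$. Thus $\cA_E$ is again a $\rho$-interior system
on $\R^{m+1}$, and the construction can be iterated.

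There is a unique continuous section $s$ of $E$ over the cube
$B_\rho(\bar{x})$ which passes through $e$. It defines an embedding
\begin{equation}
    \label{eq:LocalEmbedding}
    j_{x,e}: \cA(B_\rho(x)) \longrightarrow \cA_E,
\end{equation}
which sends $\cA_y$ to its copy at $(y, s(\bar{y}))$.
\begin{lemma}
    \label{lemma:Lifting}
    Let $\cA$ be $\rho$-interior and let $\gamma$ have range $r \le
    \rho/3$.
    \begin{enumerate}
    \item There is a unique automaton $\gamma_E$ of $\cA_E$ with
        $\gamma_E \circ j_{x,e} = j_{x,e} \circ \gamma$ on $\cA_x$ for
        all $(x,e)$. It has range $r$.
    \item If $\delta$ has range $r'$ and $r + r' \le \rho/3$, then
        $(\gamma\delta)_E = \gamma_E \delta_E$. Moreover,
        $(\gamma^{-1})_E = (\gamma_E)^{-1}$.
    \item Lifting commutes with tensor products. For a second covering
        $E'$ we have $\gamma_{E \sqcup E'} = \gamma_E \otimes
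        \gamma_{E'}$ and $(\gamma_E)_{E'} = \gamma_{E \times E'}$,
        where $E \times E'$ is the fiber product over $\Omega$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Let $(x,e) \ne (y,e')$. We have to show that
    $j_{x,e}\gamma(\cA_x)$ and $j_{y,e'}\gamma(\cA_y)$ commute. This
    is clear if the lifts of $B_r(x)$ and $B_r(y)$ have no site in
    common. Otherwise $B_r(y) \subseteq B_{3r}(x)$, and the two
    sections agree at one point of $B_r(\bar{y})$, hence on all of it.
    Then $x \ne y$, and the two algebras are the images under
    $j_{x,e}$ of the commuting algebras $\gamma(\cA_x)$ and
    $\gamma(\cA_y)$. So $\gamma_E$ exists as an endomorphism.

    By uniqueness of sections, $\gamma_E \circ j_{x,e} = j_{x,e} \circ
    \gamma$ holds on all of $\cA(B_{\rho - r}(x))$. This gives the
    product rule and shows that $(\gamma^{-1})_E$ is inverse to
    $\gamma_E$. The third part follows from the uniqueness in the
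    first.
\end{proof}

\subsection{Multiplicativity of the index}
\label{subsec:Multiplicativity}

Let $E$ have degree $n$ and denote its fiber powers by $E^k$, with
$E^0 = \Omega$. For a columnar automaton $\gamma$ as in
Lemma~\ref{lemma:Lifting} we define a $\Q$-linear map
\begin{equation}
    \label{eq:Phi}
    \varphi_\gamma: \Q[t] \longrightarrow \R,
    \qquad
    \varphi_\gamma(t^k) = \log \ind \gamma_{E^k}.
\end{equation}
We shall exhibit two ideals on which $\varphi_\gamma$ vanishes.
\begin{lemma}
    \label{lemma:Falling}
    The map $\varphi_\gamma$ vanishes on the ideal generated by
    $t(t-1)\cdots(t-n)$.
\end{lemma}
\begin{proof}
    Let $E^{(j)} \subseteq E^j$ be the covering formed by the
    $j$-tuples of distinct points in a fiber. Then $E \times E^{(j)}$
    is the disjoint union of $E^{(j+1)}$ and $j$ copies of $E^{(j)}$.
    By Lemma~\ref{lemma:Lifting} and induction on $j$,
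    \[
    \varphi_\gamma\big(t^k \cdot t(t-1)\cdots(t-j+1)\big)
    = \log\ind \gamma_{E^k \times E^{(j)}}
    \]
    for all $k \ge 0$. For $j = n+1$ the covering on the right is
    empty.
\end{proof}

Divide $\R^m$ into the half-open cubes of the grid $\ell\Z^m$ and give
them $2^m$ colors according to the parities of their grid coordinates.
Different cubes of one color have distance at least $\ell$. The color
of a site is that of the cube containing its horizontal position.
\begin{lemma}
    \label{lemma:OneColor}
    Let $\cA$ be $2\ell$-interior, let $\gamma$ be columnar of range
    $r \le \ell/6$, and choose a color. Then there is a columnar
    automaton $\gamma'$ of $\cA^{\otimes n}$ of range $2r$ such that:
    \begin{enumerate}
    \item $\gamma'$ fixes all sites of the chosen color.
    \item $\gamma'$ fixes all copies of the sites fixed by $\gamma$.
    \item $\varphi_{\gamma'}(q) = \varphi_\gamma((t-n)q)$ for all $q
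        \in \Q[t]$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Consider the cubes of the chosen color which contain the
    horizontal position of some site. Their closed
    $\ell/3$-neighborhoods are disjoint cubes contained in $\Omega$.
    Trivialize $E$ over each of these neighborhoods, and number the
    points of all other fibers arbitrarily. This identifies $\cA_E$
    with $\cA^{\otimes n}$, without changing any position. Put
    \[
    \gamma' = (\gamma^{\otimes n})^{-1} \gamma_E.
    \]
    If $x$ has the chosen color, then $B_r(\bar{x})$ lies in one of
    the neighborhoods, so $\gamma_E$ and $\gamma^{\otimes n}$ agree on
    the copies of $x$. If $\gamma$ fixes $x$, then both fix these
    copies. This proves the first two parts. Finally,
    Lemma~\ref{lemma:Lifting} and Proposition~\ref{proposition:Index}
    give
    \[
    \ind \gamma'_{E^k}
    = \ind \gamma_{E^{k+1}} \cdot (\ind \gamma_{E^k})^{-n},
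    \]
    which is the third part for $q = t^k$.
\end{proof}
\begin{theorem}
    \label{theorem:Covering}
    Put $N = 2^m$ and $C_m = 6 \cdot 2^N$. Let $E \to \Omega$ be a
    covering of degree $n$ and let $\gamma$ be a columnar automaton of
    range $r > 0$ of a $C_m r$-interior system. Then
    \begin{equation}
        \label{eq:Covering}
        \ind \gamma_E = (\ind \gamma)^n.
    \end{equation}
\end{theorem}
\begin{proof}
    Take $\ell = 3 \cdot 2^N r$ and apply Lemma~\ref{lemma:OneColor}
    successively, once for each of the $N$ colors. This is allowed
    because the range before each step is at most $2^{N-1}r = \ell/6$.
    The resulting automaton fixes the sites of all colors, so it is
    the identity. Hence $\varphi_\gamma$ vanishes on the ideal
    generated by $(t-n)^N$. The greatest common divisor of $(t-n)^N$
    and $t(t-1)\cdots(t-n)$ in $\Q[t]$ is $t-n$. With
    Lemma~\ref{lemma:Falling} we obtain $\varphi_\gamma(t-n) = 0$,
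    which is \eqref{eq:Covering}.
\end{proof}

\subsection{Branched double coverings}
\label{subsec:Branched}

Now let $m = 2$, so that $C_2 = 96$, and let $E$ be the connected
double covering of $\Omega = \R^2 \setminus \{o\}$. Let $\cA$ be any
system on $\R^3$. We consider a system $\hat{\cA}$ which consists of
the two lifts $(x,e)$ of every site of $\cA$ with $\bar{x} \ne o$, and
possibly of further sites in the region $|x| \le 1$. For $|x| > s$ the
embedding $j_{x,e}: \cA(B_s(x)) \to \hat{\cA}$ is defined as in
\eqref{eq:LocalEmbedding}.
\begin{definition}
    \label{definition:Pair}
    A pair of size $s \ge 1$ consists of automata $\gamma$ of $\cA$
    and $\hat{\gamma}$ of $\hat{\cA}$, both of range $s$, such that
    $\hat{\gamma} \circ j_{x,e} = j_{x,e} \circ \gamma$ on $\cA_x$
    whenever $|x| > s$.
\end{definition}
Thus $\hat{\gamma}$ is the lift of $\gamma$ away from the axis and is
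unrestricted near it. Pairs are composed componentwise. By uniqueness
of sections, the product of pairs of sizes $s$ and $s'$ has size $s +
s'$, and the inverse of a pair of size $s$ has size $2s$. The tensor
product of two pairs of size $s$ has size $s$.

If $\gamma$ is columnar, so is $\hat{\gamma}$. In this case we call
the pair $\pair{g} = (\gamma, \hat{\gamma})$ columnar and define its
\textdef{defect}
\begin{equation}
    \label{eq:Defect}
    \Delta(\pair{g}) = \frac{\ind\hat{\gamma}}{(\ind\gamma)^2}
    \in \Lambda.
\end{equation}
It is multiplicative under composition and under tensor products.
\begin{corollary}
    \label{corollary:Defect}
    Let $\pair{g}$ be a columnar pair of size $s$. If both components
    fix all sites with $|x| \le 96 s$, then $\Delta(\pair{g}) = 1$.
\end{corollary}
\begin{proof}
    Restrict both components to the sites with $|x| > 96s$. This does
    not change their indices. The restricted system is $96s$-interior
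    and $\hat{\gamma}$ becomes $\gamma_E$, so
    Theorem~\ref{theorem:Covering} applies.
\end{proof}

\section{The automata $\alpha_M$}
\label{sec:Automata}

Following \cite{haah:clifford, haah:invertible}, we obtain
three-dimensional automata from planar skew-symmetric matrices with a
local inverse. We choose a presentation of such matrices which also
makes sense on the branched covering.

\subsection{Skew-symmetric matrices from signed permutations}
\label{subsec:Signed}

Let $D$ be a set. A \textdef{signed permutation} $U$ is an
automorphism of the free $\Z[\frac12]$-module with basis $(e_d)_{d \in
  D}$ which permutes the basis up to signs. A cycle of length $k$ of
the underlying permutation is \textdef{negative} if $U^k = -1$ on its
span. If all cycles of $U$ are finite and negative, we define $c(U)$
on the span of a cycle of length $k$ to be $U + U^2 + \cdots +
U^{k-1}$. This is the Cayley transform of $U$. Since $U^T = U^{-1}$,
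\begin{equation}
    \label{eq:Cayley}
    c(U)^T = -c(U),
    \qquad
    (1-U)\,c(U) = 1 + U,
    \qquad
    (1-U)^{-1} = \tfrac12 (1 + c(U)).
\end{equation}
\begin{definition}
    \label{definition:Admissible}
    Let the elements of $D$ have positions in $\R^2$, with finitely
    many in every bounded set, and let $U$, $V$ be signed
    permutations. The triple $(D, U, V)$ is admissible if all cycles
    of $U$, $V$ and $UV$ are negative and have diameter at most $1$,
    and $U$ preserves positions.
\end{definition}
\begin{lemma}
    \label{lemma:K}
    For an admissible triple the matrix $K = c(U) + c(V)$ is
    skew-symmetric and invertible over $\Z[\frac12]$, with
    \begin{equation}
        \label{eq:KInverse}
        K^{-1} = \tfrac14 (1-V)(1 + c(UV))(1-U).
    \end{equation}
    In particular, the entries of $K$ and $K^{-1}$ between elements of
    distance greater than $2$ vanish.
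\end{lemma}
\begin{proof}
    By \eqref{eq:Cayley} we have
    \[
    (1-U)K(1-V) = (1+U)(1-V) + (1-U)(1+V) = 2(1-UV),
    \]
    and $1-U$, $1-V$ and $1-UV$ are invertible. The last formula in
    \eqref{eq:Cayley}, applied to $UV$, gives \eqref{eq:KInverse}.
\end{proof}

\subsection{The square lattice and its branched covering}
\label{subsec:Lattice}

Identify $\Z^2$ with $\Z[\mathrm{i}]$ and let $D$ be the set of
half-edges of the square lattice, each placed at its vertex. We denote
the basis vector of the half-edge at $v$ with direction $\mathrm{i}^j$
by $e(v,j)$, where $0 \le j \le 3$. We extend this notation to all $j
\in \Z$ by $e(v,j+4) = -e(v,j)$ and put
\begin{equation}
    \label{eq:UV}
    U e(v,j) = e(v, j+1),
    \qquad
    V e(v,j) = e(v + \mathrm{i}^j, j+2).
\end{equation}
Then $UV e(v,j) = e(v + \mathrm{i}^j, j+3)$. The cycles of $U$, $V$
and $UV$ correspond to the vertices, edges and unit squares of the
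lattice. They have lengths $4$, $2$ and $4$, and
\[
U^4 = V^2 = (UV)^4 = -1.
\]
Thus $(D,U,V)$ is admissible and translation invariant, with $K = U +
U^2 + U^3 + V$. Matrices of this kind are familiar from the Pfaffian
solution of the planar Ising model \cite{kasteleyn}.
\begin{lemma}
    \label{lemma:Branched}
    There is an admissible triple $(\hat{D}, \hat{U}, \hat{V})$ with
    the following properties:
    \begin{enumerate}
    \item $\hat{D}$ consists of the two lifts to $E$ of every element
        of $D$ and of exactly one further element $d_0$, which is
        placed at a corner of the unit square centered at $o$.
    \item On basis vectors which are not placed at a corner of this
        square, $\hat{U}$ and $\hat{V}$ are the lifts of $U$ and $V$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Lift the lattice graph to $E$. Then $U$ and $V$ lift, with the
    same signs, to signed permutations $\tilde{U}$ and $\tilde{V}$ of
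    the lifted half-edges. Every cycle of $U$, $V$ or $UV$ lifts to
    two negative cycles, with one exception. The cycle of $UV$ around
    $o$ lifts to a single cycle of length $8$, on which
    $(\tilde{U}\tilde{V})^8 = +1$.

    Choose an element $y$ of this long cycle and let $\tilde{V}e_y =
    \pm e_d$. Add an element $d_0$ at the position of $d$ and define
    \[
    \hat{U} e_d = e_{d_0},
    \qquad
    \hat{U} e_{d_0} = \tilde{U} e_d,
    \qquad
    \hat{V} e_{d_0} = -e_{d_0}.
    \]
    On all other basis vectors let $\hat{U} = \tilde{U}$ and $\hat{V}
    = \tilde{V}$. The cycle of $\hat{U}$ through $d$ has become longer
    but has the same product of signs, and $\{d_0\}$ is a negative
    cycle of $\hat{V}$. The product $\hat{U}\hat{V}$ agrees with
    $\tilde{U}\tilde{V}$ except that
    \[
    e_y \longmapsto \pm e_{d_0} \longmapsto -\tilde{U}\tilde{V} e_y.
    \]
    So the long cycle has acquired one more element and one more sign,
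    and is now negative. Its positions are still the corners of one
    unit square.
\end{proof}

\subsection{The associated Clifford automata}
\label{subsec:Clifford}

Let $M$ be a finite abelian group of odd order with a non-degenerate
symmetric bilinear pairing $M \times M \to \Q/\Z$, and let $(D,U,V)$
be any admissible triple. On finitely supported functions $D \times \Z
\to M$, summation of the pairing gives a symmetric pairing
$\SP{\cdot,\cdot}$. Since $|M|$ is odd, $K^{\pm 1}$ act on these
functions through the variable in $D$, and they are skew-adjoint. Let
$P$ be the group of pairs $\xi = (u,v)$ of such functions, with the
symplectic form
\[
\sigma((u,v),(u',v')) = \SP{u,v'} - \SP{v,u'}.
\]
The \textdef{Weyl algebra} of $P$ has a basis of unitaries $W(\xi)$
with
\begin{equation}
    \label{eq:Weyl}
    W(\xi) W(\eta)
    = \exp(2\pi\mathrm{i}\,\sigma(\xi,\eta))\, W(\xi + \eta).
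\end{equation}
As $2\sigma$ is non-degenerate, it is a trivially graded system on
$\R^3$ with one site $M_{|M|}(\C)$ for each $(d,h) \in D \times \Z$,
placed over $d$ at height $h$. A symplectic automorphism $g$ of $P$
induces the $^*$-automorphism $W(\xi) \mapsto W(g\xi)$.

Define $J(u,v) = (K^{-1}v, Ku)$. Then $J^2 = 1$, and $\sigma(J\xi,
\eta) = \sigma(\xi, J\eta)$ because $K$ is skew-adjoint. Hence $p_\pm
= \frac12(1 \pm J)$ are complementary projections with
$\sigma$-orthogonal images. They commute with the translation $z$ by
one unit in height, so
\begin{equation}
    \label{eq:gpm}
    g_\pm = z p_\pm + p_\mp
\end{equation}
are symplectic automorphisms, with inverses $z^{-1}p_\pm + p_\mp$. We
denote the induced automata by $\alpha^\pm$. By Lemma~\ref{lemma:K}
they have range $2$.
\begin{lemma}
    \label{lemma:Relations}
    For every admissible triple the following holds:
    \begin{enumerate}
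    \item $\alpha^+\alpha^-$ is the translation $\tau$ of all sites by
        one unit in height.
    \item There is an automaton $\theta$ of the doubled system with
        \begin{equation}
            \label{eq:Conjugate}
            \theta (\alpha^+ \otimes \alpha^+) \theta^{-1}
            = \alpha^- \otimes \alpha^-.
        \end{equation}
        It acts on the two copies of each site by one and the same
        automorphism, which depends only on $M$ and its pairing.
    \end{enumerate}
\end{lemma}
\begin{proof}
    The first part is $g_+g_- = z$. For the second, choose integers
    $a$, $b$ with $a^2 + b^2 \equiv -1$ modulo $|M|$. They exist
    modulo every odd prime by counting squares, and then modulo $|M|$
    by Hensel's lemma and the Chinese remainder theorem. The matrix $H
    = \big(\begin{smallmatrix} a & -b \\ b & a
    \end{smallmatrix}\big)$ acts on $M \oplus M$ and satisfies $H^TH =
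    -1$ there. Thus $(u,v) \mapsto (Hu, -Hv)$ is a symplectic
    automorphism of $P \oplus P$. It anticommutes with $J$, so it
    conjugates $g_+$ to $g_-$. Let $\theta$ be the induced automaton.
\end{proof}
\begin{definition}
    \label{definition:AlphaM}
    The automaton $\alpha_M$ is the automaton $\alpha^+$ of the square
    lattice triple \eqref{eq:UV}.
\end{definition}
From now on $\alpha^\pm$ refer to the square lattice, and
$\hat{\alpha}^\pm$ to the triple of Lemma~\ref{lemma:Branched}.
\begin{lemma}
    \label{lemma:AlphaPair}
    The automata $\pair{a}^\pm = (\alpha^\pm, \hat{\alpha}^\pm)$ form
    pairs of size $3$.
\end{lemma}
\begin{proof}
    Let $x = (d,h)$ with $|x| > 3$. By \eqref{eq:KInverse}, the
    computation of $K^{\pm 1}e_d$ uses only vertices, edges and
    squares in $B_2(\bar{x})$. This cube does not meet the unit square
    centered at $o$. Over it, $(\hat{D}, \hat{U}, \hat{V})$ therefore
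    consists of two copies of $(D,U,V)$, and the same computation
    takes place on each sheet.
\end{proof}

\section{Non-triviality with fermionic ancillas}
\label{sec:Nontrivial}

The relations of Lemma~\ref{lemma:Relations} hold both on the plane
and on its branched covering, but the covering has one extra column of
sites. A truncation of $\alpha_M$ would make this column visible to
the index.

\subsection{The obstruction to truncation}
\label{subsec:Obstruction}

\begin{theorem}
    \label{theorem:Main}
    Let $M$ be a finite abelian group of odd order with a
    non-degenerate symmetric pairing, and suppose that $|M|$ is not a
    square. If $\alpha_M$ has an $R$-truncation of range $r \ge 3$,
    then $R < 2000\,r$.
\end{theorem}
\begin{proof}
    Assume that $\beta$ is such a truncation with $R \ge 2000\,r$. Let
    $\cA$ be its system, which consists of the sites $D \times \Z$ and
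    of ancillas. Let $\hat{\cA}$ consist of the sites $\hat{D} \times
    \Z$ and of the lifts of the ancillas with $\bar{x} \ne o$. We
    extend $\pair{a}^\pm$ by the identity on all ancillas. These are
    pairs of size $r$.

    We first extend $\beta$ to a pair. The automaton $\kappa =
    (\alpha^+)^{-1}\beta$ has range $2r$ and fixes the sites with $|x|
    \le R$. It restricts to the remaining sites, which form an
    $R$-interior system, and there it lifts by
    Lemma~\ref{lemma:Lifting}. Extending the lift by the identity
    gives a pair $\pair{k} = (\kappa, \hat{\kappa})$ of size $2r$. The
    pair
    \[
    \pair{b}^+ = \pair{a}^+ \pair{k}
    \]
    has size $3r$ and first component $\beta$, so it is columnar. In
    both components it agrees with $\pair{a}^+$ on the sites with $|x|
    \le R$.

    Next let $\pair{t}$ be the pair which translates the sites of $D
    \times \Z$ and $\hat{D} \times \Z$ with $|x| \le R$ by one unit in
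    height and fixes all other sites. If this region contains $n$
    elements of $D$, it contains $2n+1$ elements of $\hat{D}$.
    Proposition~\ref{proposition:Index} gives $\Delta(\pair{t}) =
    |M|^{2n+1}/|M|^{2n} = |M|$. The columnar pair
    \[
    \pair{b}^- = (\pair{b}^+)^{-1}\pair{t}
    = \pair{k}^{-1}(\pair{a}^+)^{-1}\pair{t}
    \]
    has size $7r$ and satisfies
    \begin{equation}
        \label{eq:ProductOfDefects}
        \Delta(\pair{b}^+)\,\Delta(\pair{b}^-) = |M|.
    \end{equation}
    By the first part of Lemma~\ref{lemma:Relations},
    $(\pair{a}^+)^{-1}\pair{t}$ agrees with $\pair{a}^-$ on the sites
    with $|x| \le R - 2$. The images of these sites are supported in
    $|x| \le R$, where $\pair{k}$ is the identity. Hence $\pair{b}^-$
    agrees with $\pair{a}^-$ on these sites, in both components.

    Finally, on the doubled systems let $\pair{h}$ be the pair which
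    acts by the automorphism $\theta$ of Lemma~\ref{lemma:Relations}
    on the non-ancilla sites with $|x| \le R$ and fixes all other
    sites. Both $\pair{h}$ and $\pair{h}^{-1}$ are columnar of size
    $1$. Thus
    \[
    \pair{q} = (\pair{b}^- \otimes \pair{b}^-)^{-1}\,
    \pair{h}\,(\pair{b}^+ \otimes \pair{b}^+)\,\pair{h}^{-1}
    \]
    is a columnar pair of size $20r$. By \eqref{eq:Conjugate}, applied
    to both triples, the pair $\pair{h}(\pair{b}^+ \otimes
    \pair{b}^+)\pair{h}^{-1}$ agrees with $\pair{a}^- \otimes
    \pair{a}^-$ on the sites with $|x| \le R-2$. So does $\pair{b}^-
    \otimes \pair{b}^-$. Hence both components of $\pair{q}$ fix these
    sites. Since $R - 2 \ge 96 \cdot 20r$,
    Corollary~\ref{corollary:Defect} gives
    \[
    1 = \Delta(\pair{q})
    = \Delta(\pair{b}^+)^2 \big/ \Delta(\pair{b}^-)^2.
    \]
    Defects are positive, so $\Delta(\pair{b}^+) =
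    \Delta(\pair{b}^-)$, and \eqref{eq:ProductOfDefects} becomes
    $\Delta(\pair{b}^+)^2 = |M|$. As $\Delta(\pair{b}^+) \in \Lambda$,
    the integer $|M|$ is a square or twice a square. It is odd, so it
    is a square, contrary to the assumption.
\end{proof}

\subsection{Circuits and the group of fermionic automata}
\label{subsec:Consequences}

\begin{corollary}
    \label{corollary:Nontrivial}
    If $|M|$ is not a square, then $\alpha_M$ is not trivial as a
    fermionic automaton. More precisely, suppose that a product of $k$
    layers and shifts as in Lemma~\ref{lemma:Truncation}, with
    arbitrary fermionic ancillas, agrees with $\alpha_M \otimes \id$
    on all sites with $|x| \le R$. Then $\max(kw, 3) > R/2000$.
\end{corollary}
\begin{proof}
    An $R$-truncation of the product is an $R$-truncation of
    $\alpha_M$, so the inequality follows from
    Lemma~\ref{lemma:Truncation} and Theorem~\ref{theorem:Main}. If
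    $\alpha_M$ were trivial, it would hold with fixed $k$ and $w$ for
    all $R$.
\end{proof}

For an odd prime $p$ let $\alpha_p$ be the automaton of $M = \Z/p$
with the pairing $(a,b) \mapsto ab/p$.
\begin{corollary}
    \label{corollary:Group}
    Each class $[\alpha_p] \in \mathcal{Q}^f_3$ has order $2$ or $4$.
    In any finite relation $\sum_p k_p [\alpha_p] = 0$ all $k_p$ are
    even. In particular, $\mathcal{Q}^f_3$ is not finitely generated.
\end{corollary}
\begin{proof}
    Lemma~\ref{lemma:Relations} and Remark~\ref{remark:Group} give
    $[\alpha^+] + [\alpha^-] = 0$ and $2[\alpha^+] = 2[\alpha^-]$.
    Hence $4[\alpha_p] = 0$, and we may assume $k_p \ge 0$. The sum is
    then the class of $\alpha_M$ for the orthogonal sum $M =
    \bigoplus_p (\Z/p)^{k_p}$. By
    Corollary~\ref{corollary:Nontrivial}, $\prod_p p^{k_p}$ is a
    square. Thus the subgroup generated by the $[\alpha_p]$ maps onto
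    $\bigoplus_p \Z/2$. It is not finitely generated, so neither is
    the abelian group $\mathcal{Q}^f_3$.
\end{proof}
\begin{remark}
    \label{remark:Limits}
    The obstruction sees only $|M|$ modulo squares. It does not decide
    between the two possible orders of $[\alpha_p]$, and it says
    nothing about anyon theories of $2$-power order. In particular, we
    do not determine the whole group $\mathcal{Q}^f_3$.
\end{remark}

\subsection{Invertible subalgebras in two dimensions}
\label{subsec:Brauer}

Let $\cA^0$ be the system on $\R^2$ formed by the sites $D \times
\{0\}$, and let $\cB^\pm \subseteq \cA^0$ be spanned by the
$W(p_\pm\xi)$ with $\xi$ supported at height $0$. Then $\cA^0 = \cB^+
\otimes \cB^-$, and
\begin{equation}
    \label{eq:Factorization}
    W(\xi) = W(p_+\xi)\, W(p_-\xi),
\end{equation}
where both terms on the right are supported within distance $2$ of the
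support of $\xi$. So $\cB^+$ is an \textdef{invertible subalgebra} in
the sense of \cite{haah:invertible}. The last corollary says that it
does not become a tensor product of site algebras after fermionic
stabilization, see \cite{klh:fermionic} for the corresponding Brauer
groups.
\begin{corollary}
    \label{corollary:Brauer}
    Suppose that $|M|$ is not a square. Then there are no systems
    $\cF$, $\cF'$ on $\R^2$ with a $^*$-isomorphism $\psi: \cB^+
    \otimes \cF \to \cF'$ such that $\psi$ and $\psi^{-1}$ enlarge
    supports by a bounded distance.
\end{corollary}
\begin{proof}
    Given $\psi$, place a copy of $\cA^0 \otimes \cF \cong \cB^-
    \otimes \cF'$ at every integer height. Let $\beta'$ translate the
    sites of $\cF'$ with $|x| \le R'$ by one unit in height, and let
    it fix the other sites of $\cF'$ and all copies of $\cB^-$. By
    \eqref{eq:Factorization} there is a constant $r \ge 3$,
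    independent of $R'$, such that $\beta'$ is a columnar automaton of
    range $r$ of the stacked system. After enlarging $r$, it agrees on
    the sites with $|x| \le R' - r$ with the tensor product of
    $\alpha_M$ and the vertical translation of the copies of $\cF$.
    Compose $\beta'$ with the inverse vertical translation of the
    sites of $\cF$ with $|x| \le R'$. The result is an
    $(R'-r)$-truncation of $\alpha_M$ of range $r+1$. For large $R'$
    this contradicts Theorem~\ref{theorem:Main}.
\end{proof}

\end{document}
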